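\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Oriented Regular Representations of Arbitrary Groups, and their Smallest Out-Valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a group of rank $d$ with an oriented regular representation (ORR) has one of out-valency at most $d+\log_2d+O(1)$. This is best possible up to the additive constant, even for finite non-solvable groups, for which we obtain $d+\lceil\log_2d\rceil+5$ when $d\ge35$. We also show that every infinite group that is not generalized dihedral has an ORR. This completes the answer to a 1980 question of Babai for groups of every cardinality.
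\end{abstract}

\section{Introduction}

Groups and digraphs may be infinite unless we say otherwise. Given a subset $S$ of a group $G$, the \emph{Cayley digraph} $\Cay(G,S)$ has the elements of $G$ as vertices and the pairs $(g,sg)$, with $g\in G$ and $s\in S$, as arcs. Its out-valency is $|S|$. If its only automorphisms are the right translations, it is a \emph{digraphical regular representation} (DRR) of $G$.

\begin{definition}
A subset $S$ of $G$ is \emph{oriented} if $S\cap S^{-1}=\emptyset$. A DRR $\Cay(G,S)$ with $S$ oriented is an \emph{oriented regular representation} (ORR). When $G$ has an ORR, $\val(G)$ denotes the smallest out-valency of one.
\end{definition}

Babai proved that all infinite groups~\cite{B78}, and all but five finite groups~\cite{B80}, have DRRs. In~\cite[Problem~2.7]{B80} he asked which groups have ORRs, and he noticed an obstruction. A group is \emph{generalized dihedral} if it has an abelian subgroup of index $2$ that is inverted by an involution outside it. Such a group has no oriented generating set, so it has no ORR unless its order is $2$.

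Morris and Spiga~\cite{MS17} proved that every finite non-solvable group has an ORR. After further work of Spiga~\cite{Sp}, they showed in~\cite[Theorem~1.2]{MS18} that the finite groups without an ORR are the generalized dihedral groups of order greater than $2$ and eleven groups of order at most $64$. Leemann and de la Salle~\cite{LS1,LS2} settled the finitely generated infinite groups. Sutherland~\cite[Proposition~6.5]{Su} recently treated further classes, including certain uncountable abelian and generalized dicyclic groups, and left the general infinite case open~\cite[Remark~6.6]{Su}.

Less is known about the size of the connection set. Write $d=d(G)$ for the least number of generators of $G$, so that $\val(G)\ge d$ when $|G|>2$. Verret and Xia~\cite{VX} raised the problem of finding ORRs of small out-valency, and obtained out-valency $2$ for finite simple groups of order at least $5$. The general construction in~\cite{MS17} uses at least $2d-1$ elements. Some constructions in~\cite{MS18} use most of a coset of a subgroup of small index. The bound in~\cite{LS1}, for groups with an element of large order, is $2d^2+28d$.

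Our first result asymptotically halves the out-valency in the theorem of Morris and Spiga on non-solvable groups.

\begin{theorem}\label{thm:nonsol}
Let $G$ be a finite non-solvable group and let $d=d(G)$. Then $\val(G)\le 2d-1$, and if $d\ge35$ then
\[\val(G)\le d+\lceil\log_2d\rceil+5.\]
\end{theorem}

The proof does not use the Classification of Finite Simple Groups. At the price of a larger constant, no hypothesis is needed beyond the existence of an ORR.

\begin{theorem}\label{thm:val}
There is an absolute constant $c$ such that every non-trivial finitely generated group $G$ with an ORR satisfies
\[\val(G)\le d+\log_2d+c,\qquad\text{where }d=d(G).\]
Moreover, there is an absolute constant $d_0$ such that $\val(G)\le d+\lceil\log_2d\rceil+32$ whenever $d\ge d_0$ and $G$ is not generalized dihedral.
\end{theorem}

In both theorems, the terms $d$ and $\log_2d$ are optimal.

\begin{proposition}\label{prop:sharp}
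For $d\ge4$, the groups $\Alt(5)\times C_2^d$ and $C_3\times C_2^d$ need exactly $d$ generators, and
\[\val(\Alt(5)\times C_2^d)>d+\log_2d-6,\qquad \val(C_3\times C_2^d)\ge d+\log_2d-1.\]
\end{proposition}

We do not determine the best additive constants. The values of $c$ and $d_0$ given by our proof come from Ramsey theory and are very large.

Our last result removes finite generation from the classification.

\begin{theorem}\label{thm:inf}
Every infinite group that is not generalized dihedral has an ORR. Consequently, an arbitrary group has an ORR if and only if it is neither generalized dihedral of order greater than $2$ nor one of the eleven finite groups in~\cite[Theorem~1.2]{MS18}.
\end{theorem}

Section~\ref{sec:prelim} collects elementary facts. Section~\ref{sec:sidon} shows how to enlarge an oriented set so that prescribed vertices become fixed. Section~\ref{sec:large} shows that, once four suitable vertices are fixed, about $\log_2d$ long words suffice to fix all the others. We prove Theorem~\ref{thm:nonsol} in Section~\ref{sec:nonsol}, Theorem~\ref{thm:val} and Proposition~\ref{prop:sharp} in Section~\ref{sec:fg}, and Theorem~\ref{thm:inf} in Section~\ref{sec:inf}.

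\section{Preliminaries}\label{sec:prelim}

\begin{notation}
Let $G$ be a group.
\begin{itemize}
\item We put $N=\{g\in G\mid g^2\ne1\}$ and $[k]=\{1,\ldots,k\}$.
\item If $G$ is finitely generated, a \emph{basis} is a generating set of size $d(G)$. No element of a basis lies in the subgroup generated by the others.
\item For $X,Y\subseteq G$, we let $r_{X,Y}(g)$ be the number of pairs $(x,y)\in X\times Y$ whose \emph{quotient} $xy^{-1}$ equals $g$.
\item For $U\subseteq G$, we let $\Lambda_m(U,g)$ be the set of elements of $U$ that occur in some factorization $g=u_1\cdots u_m$ with all $u_i\in U$.
\end{itemize}
\end{notation}

Given $\Gamma=\Cay(G,S)$, we call a subset of $G$ \emph{invariant} if the stabilizer $\Aut(\Gamma)_1$ preserves it. We call $g\in G$ \emph{fixed} if $\{g\}$ is invariant. Unions, intersections and complements of invariant sets are invariant. The next lemma belongs to the standard theory of Schur rings~\cite{W}. The assertion about fixed elements is the lemma of Nowitz and Watkins~\cite{NW}.

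\begin{lemma}\label{lem:inv}
Let $\Gamma=\Cay(G,S)$, and let $X$ and $Y$ be invariant.
\begin{enumerate}
\item[(i)] $\Aut(\Gamma)\le\Aut(\Cay(G,X))$.
\item[(ii)] The function $r_{X,Y}$ is constant on the orbits of $\Aut(\Gamma)_1$.
\item[(iii)] The sets $X^{-1}$, $XY$ and $\langle X\rangle$ are invariant. In particular, the fixed elements form a subgroup, and $\Gamma$ is a DRR if they generate $G$.
\item[(iv)] If $g$ is fixed, then $\Lambda_m(X,g)$ is invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varphi\in\Aut(\Gamma)$ and $h\in G$, the map $x\mapsto\varphi(xh)\varphi(h)^{-1}$ lies in $\Aut(\Gamma)_1$. This gives (i). Part (ii) follows, because $r_{X,Y}(g)$ counts the vertices $u$ with $gu^{-1}\in X$ and $1u^{-1}\in Y$. Hence the support $XY^{-1}$ of $r_{X,Y}$ is invariant, which gives (iii).

For (iv), let $g=u_1\cdots u_m$ with all $u_j\in X$, let $i\in[m]$, and let $\varphi\in\Aut(\Gamma)_1$. Define $g_0,\ldots,g_m$ by $g_i=1$ and $g_{j-1}=u_jg_j$. By (i), the elements $u_j'=\varphi(g_{j-1})\varphi(g_j)^{-1}$ lie in $X$, and their product $\varphi(g_0)\varphi(g_m)^{-1}$ equals $g$. Finally, $u_i'=\varphi(u_i)$.
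\end{proof}

We will often use the equivalence
\begin{equation}\label{eq:sq}
(gv)^2=g^2\iff g^{-1}vg=v^{-1}.
\end{equation}
Part (ii) of the following lemma is~\cite[Lemma~2.6]{MS17} when $G$ is finite.

\begin{lemma}\label{lem:N}
Let $G$ be a non-trivial group that is not generalized dihedral.
\begin{enumerate}
\item[(i)] $N$ generates $G$.
\item[(ii)] If $G$ is finitely generated, then $N$ contains a basis.
\item[(iii)] Let $a,b\in N$, with $ab\ne ba$ if $G$ is non-abelian. Then, for each $g\in G$, one of $g,ag,bg,abg$ lies in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $Q=\langle N\rangle\ne G$. By~\eqref{eq:sq}, every element outside $Q$ inverts $Q$, so $Q$ is abelian. If $Q=1$, then $G$ is an elementary abelian $2$-group. Otherwise, a product of two elements outside $Q$ centralizes the non-empty set $N$ and so lies in $Q$, whence $|G:Q|=2$. In both cases $G$ is generalized dihedral.

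(ii) Take a basis $T$ with as few involutions as possible. Suppose that $t\in T$ is an involution, and put $Q=\langle T\setminus\{t\}\rangle$. Any element of $tQ$ can replace $t$, so $tQ$ consists of involutions. Then $t$ inverts $Q$, and $G$ is generalized dihedral.

(iii) Otherwise $g$ inverts $a$, $b$ and $ab$, so $ab=ba$. Then $G$ is abelian and $a=a^{-1}$, a contradiction.
\end{proof}

\section{Oriented Sidon sets and their translates}\label{sec:sidon}

We will recognize elements $g$ by the number $r_{S,S}(g)$. Counts of this kind are used for undirected graphs in~\cite{LS1,LS2}. Sutherland~\cite[Section~2]{Su} adjusts them by inserting translates of a finite set, as we do here. For this he uses a theorem of Banakh and Protasov~\cite{BP}, which contains the case of the next lemma where $G$ is infinite and $X$ is finite. We need a version that is uniform over all groups.

\begin{lemma}\label{lem:avoid}
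For every $n$ there is an integer $M$ with the following property. Let $x_i,h_i\in G$ satisfy $x_i^2\ne h_i$ for $i\in[n]$, and let $X\subseteq G$ satisfy $M|X|<|G|$. Then there is $v\in G\setminus X$ with $(x_iv)^2\ne h_i$ for all $i\in[n]$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:cube}
\text{if $(xv)^2=h$ for all $v\in\{s,t,u,st,su,tu,stu\}$, then $x^2=h$.}
\end{equation}
Indeed, by~\eqref{eq:sq}, $xs$ inverts $t$, $u$ and $tu$, so $t$ and $u$ commute. Also $xt$ inverts $u$. Hence $x$ inverts $u$, and $x^2=(xu)^2=h$.

We use the finite form of Hindman's finite unions theorem~\cite{H}. It provides $m=m(n)$ such that, for every $n$-colouring of the non-empty subsets of $[m]$, there are non-empty sets $A_1,A_2,A_3$, with $\max A_1<\min A_2$ and $\max A_2<\min A_3$, whose seven non-empty unions have the same colour. Put $M=2^m$.

Choose $g_1,\ldots,g_m\in G$ in turn so that, for every non-empty $I\subseteq[m]$, the product $g_I=\prod_{j\in I}g_j$ (in increasing order) lies outside $X$. This is possible because each step excludes at most $M|X|$ elements. If no $g_I$ can serve as $v$, colour each $I$ with an index $i$ such that $(x_ig_I)^2=h_i$. Applying~\eqref{eq:cube} to $g_{A_1},g_{A_2},g_{A_3}$ gives $x_i^2=h_i$ for some $i$, a contradiction.
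\end{proof}

\begin{definition}
A set $S_0\subseteq G$ is \emph{Sidon} if $st^{-1}=s't'^{-1}\ne1$, with $s,t,s',t'\in S_0$, implies $\{s,t\}=\{s',t'\}$. A set $L$ is \emph{fresh} for a non-empty set $S'$ if $S'\cup L$ is oriented and $L\cap S'S'^{-1}S'=\emptyset$. In particular, $L$ is then disjoint from $S'$.
\end{definition}

If every four elements of $S_0\subseteq N$ lie in a basis, then $S_0$ is oriented and Sidon. Indeed, a failure of either property would give a relation in which some basis element occurs exactly once.

\begin{lemma}\label{lem:fresh}
For every $n$ there is an integer $M_n$ such that the following hold for all non-empty oriented sets $P\subseteq G$ with $|P|\le n$.
\begin{enumerate}
\item[(i)] If $S'\ne\emptyset$ is oriented and $M_n|S'|^3<|G|$, then some translate $Pv$ is fresh for $S'$.
\item[(ii)] If $P$ is Sidon and $M_n<|G|$, then $P$ lies in an oriented Sidon set of size $|P|+1$.
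\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $p,q\in P$, the condition $pvqv\ne1$ is equivalent to $(pv)^2\ne pq^{-1}$, and it holds for $v=1$. Apply Lemma~\ref{lem:avoid} to these conditions, with $X=P^{-1}(S'^{-1}\cup S'S'^{-1}S')$.

(ii) Fix $a\in P$. We seek $y=av$ outside $P^{-1}\cup PP^{-1}P$ such that $y^2\ne1$, and such that $ys^{-1}\ne ty^{-1}$ for all distinct $s,t\in P$. For any such $y$, the set $P\cup\{y\}$ is oriented and Sidon. The last condition is equivalent to $(s^{-1}av)^2\ne s^{-1}t$, and it holds for $v=1$ because $P$ is Sidon. So Lemma~\ref{lem:avoid} supplies $v$.
\end{proof}

Suppose that $S$ is built from $S_0$ by adjoining a well-ordered sequence of sets, called \emph{layers}, each fresh for the union of $S_0$ and the earlier layers. Then $S$ is oriented. The \emph{parts} of $S$ are $S_0$ and the layers. A pair $(s,t)\in S\times S$ is \emph{mixed} if $s$ and $t$ lie in different parts. By a translate we always mean a right translate; passing to a translate preserves quotients.

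\begin{proposition}\label{prop:fix}
Let $S_0$ be an oriented Sidon set containing distinct elements $x_0,\ldots,x_n$, where $n\ge2$, and put $h_i=x_ix_0^{-1}$ for $i\in[n]$. Let $K\ge\max(n,4)$ be an integer. Suppose that $S$ is built from $S_0$ by adjoining layers of size at most $K/2$, of the following two kinds:
\begin{itemize}
\item \emph{marking layers}: exactly $K+i-1$ translates of $\{x_0,x_i\}$, for each $i\in[n]$;
\item \emph{extra layers} (possibly none): each such layer $L$ satisfies $h_1,\ldots,h_n\notin LL^{-1}$, and more than $4K$ layers are translates of $L$.
\end{itemize}
Then
\begin{enumerate}
\item[(1)] each $g\in G$ is the quotient of at most $K$ mixed pairs, and of none if $g\in S_0S_0^{-1}$;
\item[(2)] in $\Cay(G,S)$, the elements $x_0,\ldots,x_n$ are fixed and the union of the marking layers is invariant.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of $(1)$]
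Take a mixed pair with quotient $g$. Let $L$ be the later of its two parts, and let $S'$ be the union of the parts before $L$. By freshness, $g\notin S'S'^{-1}$, whereas $g\in(S'\cup L)(S'\cup L)^{-1}$. Thus $g\notin S_0S_0^{-1}$, and $g$ determines $L$. The pair is then determined by its entry in $L$ and the position of that entry. This leaves at most $2|L|\le K$ possibilities.
\end{proof}

\begin{proof}[Proof of $(2)$]
Write $r=r_{S,S}$ and $D_i=\{h_i,h_i^{-1}\}$. By (1) and the Sidon property, the two-element subsets of $S$ with quotient in $D_i$ are exactly $\{x_0,x_i\}$ and the corresponding $K+i-1$ marking layers. So $r$ takes the value $K+i$ on $D_i$ if $h_i^2\ne1$, and the value $2(K+i)$ otherwise. These values lie in $(K,4K]$, and they are different for different $i$ because $n\le K$.

Now let $g\ne1$ lie in no $D_i$. If $g$ is a quotient within an extra layer, then $r(g)>4K$. If it is not, then by (1) we have $r(g)\le2$ when $g\in S_0S_0^{-1}$, and $r(g)\le K$ otherwise. By Lemma~\ref{lem:inv}(ii), each $D_i$ is invariant.

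Hence $V_i=S\cap D_iS$ is invariant. This set is the union of $\{x_0,x_i\}$ and the corresponding marking layers. As $V_1\cap V_2=\{x_0\}$ and $S\cap D_ix_0=\{x_i\}$, all of $x_0,\ldots,x_n$ are fixed. Removing them from $V_1\cup\cdots\cup V_n$ leaves the union of the marking layers.
\end{proof}

\section{Groups with $d(G)\ge35$}\label{sec:large}

Let $T$ be a basis of $G$, and call its elements \emph{letters}. As no letter lies in the subgroup generated by the others, we have the following principle.
\begin{quote}
$(*)$ If a letter occurs exactly once in some word representing $g$, then it or its inverse occurs in every word representing $g$.
\end{quote}
So a product of distinct letters determines the set of its factors, and about $\log_2d$ such sets can separate all the letters. The difficulty is to make the digraph distinguish these products from the letters themselves.

\begin{proposition}\label{prop:words}
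Let $G$ be finitely generated, with $d=d(G)\ge35$, and put $k=\lceil\log_2d\rceil$. Let $B\subseteq N$ be a basis containing distinct elements $a,b,y,z$, with $ab\ne ba$ if $G$ is non-abelian. Then there is a set $S_0$ of size $d+k+2$, with $B\subseteq S_0\subseteq N$, such that
\begin{enumerate}
\item[(1)] any four elements of $S_0$ lie, together with $a$ and $b$, in a basis;
\item[(2)] every Cayley digraph on $G$ in which $S_0$ is invariant and $a,b,y,z$ are fixed is a DRR.
\end{enumerate}
\end{proposition}

\begin{proof}[Construction of $S_0$]
Take a set $\Omega$ of $d-2$ symbols and a subset $J$ of size $2k$. Since $d\ge35$, we have $k\ge6$ and
\[k(k+1)/2\le|\Omega\setminus J|\le2^k.\]
So we can attach a label $\sigma(t)\subseteq[k]$ to each $t\in\Omega$ as follows.
\begin{itemize}
\item The labels on $\Omega\setminus J$ are distinct, and include all sets of size $1$ or $2$.
\item The labels on $J$ are the $k$ singletons and the $k$ sets
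\[\{1,2\},\ \{1,3\},\ \{1,2,3\},\ \{1,2,4\},\ [5],\ [6],\ \ldots,\ [k].\]
\end{itemize}
For $j\in[k]$, put $I_j=\{t\in\Omega\mid j\in\sigma(t)\}$. Any two symbols are separated by one of $J,I_1,\ldots,I_k$, and
\begin{equation}\label{eq:deg}
|I_j\cap J|=k+2-j.
\end{equation}
Let $p_j\in\Omega\setminus J$ and $q_j\in J$ be the two symbols with label $\{j\}$. Order $\Omega$ so that it begins $p_1,\ldots,p_k,q_1$. For $I\subseteq\Omega$, write $\pi(I)$ for the product of the members of $I$ in this order.

We now give the symbols values in $G$. Assign the $d-4$ elements of $B\setminus\{a,b,y,z\}$ bijectively to the $d-k-3$ symbols of $\Omega\setminus\{p_1,\ldots,p_k,q_1\}$ and to $k-1$ new symbols $w_2,\ldots,w_k$. Put $H=\langle a,b\rangle$. Choose $w_1,q_1,p_1,\ldots,p_k\in N$, in this order, so that
\begin{equation}\label{eq:words}
z\in Hw_1\cdots w_k,\qquad y\in H\pi(J),\qquad w_j\in H\pi(I_j)\quad(j\in[k]).
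\end{equation}
In each condition, the element being chosen is the first factor of the product, and the other factors already have values. So the condition only asks that this element lie in a given right coset of $H$, and every such coset meets $N$ by Lemma~\ref{lem:N}(iii).

By~\eqref{eq:words}, the subgroup generated by $T=\{a,b\}\cup\Omega$ contains $B$. Hence $T$ is a basis, and in particular its $d$ listed members are distinct. Put $W=\{w_1,\ldots,w_k\}$ and
\[S_0=T\cup W\cup\{y,z\}.\]
We call $w_1,\ldots,w_k,y,z$ the \emph{long} elements, and we regard them as words in $T$ by means of~\eqref{eq:words}.
\end{proof}

\begin{proof}[Proof of $(1)$]
Let $X$ consist of at most four of the listed members of $S_0$. To each long $x\in X$ we associate $k$ \emph{candidates}, which are letters occurring exactly once in $x$:
\begin{itemize}
\item for $w_j$, the letters of $\Omega\setminus J$ with label $\{i,j\}$, where $i\in[k]$ and $i=j$ is allowed;
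\item for $y$, the letters $q_1,\ldots,q_k$;
\item for $z$, the letters $p_1,\ldots,p_k$.
\end{itemize}
A long element other than $x$ and $z$ involves at most one candidate of $x$. As $k\ge4$, we can choose a candidate $t_x\notin X$ that occurs in no long element of $X\setminus\{x,z\}$. The letters $t_x$ are distinct.

In $T$, replace each $t_x$ by $x$. For $x\ne z$, the only deleted letter in $x$ is $t_x$, and it occurs once, so $t_x$ can be recovered from the new list. If $z\in X$, then $t_z$ can be recovered afterwards from $z$. So the new list of $d$ elements is a basis, and it contains $X$, $a$ and $b$. This also shows that the $d+k+2$ listed members of $S_0$ are distinct.
\end{proof}

\begin{proof}[Proof of $(2)$]
We use Lemma~\ref{lem:inv} throughout. The set $U=\Omega\cup W$ is invariant. All elements of $H$ are fixed, so by~\eqref{eq:words} the elements $w=w_1\cdots w_k$ and $\pi(J)$ are fixed.

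Suppose that $w=u_1\cdots u_k$ with all $u_i\in U$. The letters $p_j$ and $q_j$ each occur exactly once in $w_1\cdots w_k$. By $(*)$, the factors $u_i$ include either $w_j$ or both of $p_j$ and $q_j$. This holds for every $j\in[k]$, and there are only $k$ factors, so the factors are $w_1,\ldots,w_k$ in some order. Thus $W=\Lambda_k(U,w)$ is invariant, and so is $\Omega$.

Again by $(*)$, every non-empty $I\subseteq\Omega$ satisfies
\begin{equation}\label{eq:support}
\Lambda_{|I|}(\Omega,\pi(I))=I.
\end{equation}
In particular $J$ is invariant, and hence so are $Q=\langle T\setminus J\rangle$ and all the sets $Q(JQ)^m$. By $(*)$, the least $m$ with $w_j\in Q(JQ)^m$ is $|I_j\cap J|$. These numbers are distinct by~\eqref{eq:deg}, so every $w_j$ is fixed.

Therefore each $\pi(I_j)$ is fixed, and each $I_j$ is invariant by~\eqref{eq:support}. The invariant sets $J,I_1,\ldots,I_k$ separate the elements of $\Omega$, so every element of the generating set $T$ is fixed.
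\end{proof}

\section{Non-solvable groups}\label{sec:nonsol}

In a non-solvable group we can fix $a,b,y,z$ by adjoining the quotients of consecutive generators, an idea from~\cite[Section~5]{MS17}. The next lemma strengthens the generation statement in~\cite[Theorem~6.2]{MS17}.

\begin{lemma}\label{lem:chain}
A finite non-solvable group $G$ has a basis $t_1,\ldots,t_d$ contained in $N$ such that, for each $i<d$, we have $t_{i+1}t_i^{-1}\in N$ and $t_{i+1}$ does not normalize $\langle t_i^2\rangle$.
\end{lemma}

\begin{proof}
Let $\bar G$ be the quotient of $G$ by its largest solvable normal subgroup. It is non-abelian and has no non-trivial cyclic normal subgroup. Start with any basis $t_1,\ldots,t_d$ of $G$. As $\bar G$ is non-abelian, some $\bar t_i$, or some $\bar t_i\bar t_j$ with $i\ne j$, has non-trivial square. So we may assume that $\bar t_1^{\,2}\ne1$.

Suppose that $t_1,\ldots,t_i$ have been chosen, where $i<d$, and that $u=t_i$ satisfies $\bar u^2\ne1$. Put $Q=\langle t_j\mid j\ne i+1\rangle$. The coset $t_{i+1}Q$ generates $G$, so it contains an element $x$ such that $\bar x$ does not normalize $\langle\bar u^2\rangle$.

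Among any three consecutive terms of the sequence $\bar x\bar u^m$, at most one has trivial square, since otherwise $\bar x$ would invert $\bar u^2$ by~\eqref{eq:sq}. Hence there are consecutive terms $\bar x\bar u^m$ and $\bar x\bar u^{m+1}$ that both have non-trivial square. Replace $t_{i+1}$ by $xu^{m+1}\in t_{i+1}Q$, and continue.
\end{proof}

\begin{lemma}\label{lem:fan}
Let $t_1,\ldots,t_d$ be as in Lemma~\ref{lem:chain}, let $2\le n\le d$, and put $e_i=t_{i+1}t_i^{-1}$. Let $S_0\subseteq N$ contain $t_1,\ldots,t_n$. Suppose that any three elements of $S_0$ lie in a basis, and that any two lie in a basis together with $t_1,\ldots,t_n$. Then $S=S_0\cup\{e_1,\ldots,e_{n-1}\}$ is oriented. Moreover, in $\Cay(G,S)$ the elements $t_1,\ldots,t_n$ are fixed and $S_0$ is invariant.
\end{lemma}

\begin{proof}
Form a graph $F$ on $\{0,1,\ldots,n\}$ by viewing $t_i$ as the edge $\{0,i\}$, for $i\le n$, and $e_i$ as the edge $\{i,i+1\}$, for $i<n$. The $n$ edges of any spanning tree generate $\langle t_1,\ldots,t_n\rangle$. The triangles of $F$ are the sets $\{t_i,t_{i+1},e_i\}$.

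Let $X$ consist of at most three of the listed members of $S$, and suppose that $X$ is not a triangle of $F$. We claim that $X$ is part of a basis. This holds by hypothesis if $X$ contains no $e_i$. Otherwise, at most two members of $X$ are not edges of $F$. Take a basis containing these and $t_1,\ldots,t_n$, and replace $t_1,\ldots,t_n$ by a spanning tree containing the other members of $X$. This proves the claim. It follows that the listed members of $S$ are distinct and that $S$ is oriented.

An arc $(s,s')$ between elements of $S$ gives a relation $s'=s''s$ with $s''\in S$, in which $s'$ occurs once. By the claim, $\{s,s',s''\}$ is a triangle $\{u,v,e\}$, where $u=t_i$, $v=t_{i+1}$ and $e=vu^{-1}$. The relation $v=eu$ holds. The other five possible relations are excluded by Lemma~\ref{lem:chain}, because
\begin{gather*}
v=ue\Rightarrow uv=vu,\qquad u=ve\Rightarrow u^2=v^2,\qquad e=uv\Rightarrow vu^{-1}v^{-1}=u,\\
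u=ev\Rightarrow e^2=1,\qquad e=vu\Rightarrow u^2=1.
\end{gather*}
So the subdigraph induced on $S$ consists of the directed path $t_1,\ldots,t_n$ and isolated vertices. Hence $t_1,\ldots,t_n$ are fixed. Then $e_1,\ldots,e_{n-1}$ are fixed too, and $S_0$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsol}]
Let $B=\{t_1,\ldots,t_d\}$ be as in Lemma~\ref{lem:chain}. Lemma~\ref{lem:fan}, with $S_0=B$ and $n=d$, gives an ORR of out-valency $2d-1$.

If $d\ge35$, apply Proposition~\ref{prop:words} with $(a,b,y,z)=(t_1,t_2,t_3,t_4)$. By part (1) of that proposition, the resulting set $S_0$ satisfies the hypotheses of Lemma~\ref{lem:fan} with $n=4$. By part (2), $S_0\cup\{e_1,e_2,e_3\}$ is then the connection set of an ORR. It has $d+\lceil\log_2d\rceil+5$ elements.
\end{proof}

\section{Finitely generated groups}\label{sec:fg}

For general groups, Proposition~\ref{prop:fix} takes the place of Lemma~\ref{lem:fan}.

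\begin{proof}[Proof of Theorem~\ref{thm:val}]
Cyclic groups have $\val(G)\le1$. So we may assume that $d\ge2$ and that $G$ is not generalized dihedral. By Lemma~\ref{lem:N}(ii) there is a basis $B\subseteq N$.

Suppose first that $d\ge35$, and put $k=\lceil\log_2d\rceil$. Choose $a,b,y,z\in B$ and $S_0$ as in Proposition~\ref{prop:words}. By part (1) of that proposition, $S_0$ is oriented and Sidon. We apply Proposition~\ref{prop:fix} with $(x_0,x_1,x_2,x_3)=(a,b,y,z)$, with $K=4$, and with no extra layers. This requires $4+5+6=15$ marking layers. By Lemma~\ref{lem:fresh}(i), they can be chosen provided that
\[M_2(d+k+32)^3<|G|.\]
As $|G|\ge2^d$, this holds whenever $d\ge d_0$, for a suitable absolute constant $d_0\ge35$. We obtain an oriented set $S$ of size $d+k+32$ for which $a,b,y,z$ are fixed and $S_0$ is invariant. By Proposition~\ref{prop:words}(2), $\Cay(G,S)$ is an ORR.

Now suppose that $2\le d<d_0$. The basis $B$ is oriented and Sidon. Put $S_0=B$ if $d\ge3$; if $d=2$, enlarge $B$ to a three-element set $S_0$ using Lemma~\ref{lem:fresh}(ii). Apply Proposition~\ref{prop:fix} with $\{x_0,\ldots,x_n\}=S_0$, with $K=\max(n,4)$, and with no extra layers. By Lemma~\ref{lem:fresh}, these steps are possible once $|G|$ exceeds some absolute constant $n_0$. They yield an ORR whose out-valency is bounded in terms of $d_0$. If instead $|G|\le n_0$, then any ORR of $G$ has out-valency less than $n_0$.
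\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $G=Q\times E$, where $E=C_2^d$ and $Q$ is $\Alt(5)$ or $C_3$. Since $Q$ and $E$ have no non-trivial common quotient, a subgroup projecting onto both is all of $G$. So $d(G)=d$. The group $G$ has an ORR by~\cite[Theorem~1.2]{MS18}. Let $S=\{(q_i,e_i)\mid i\in[m]\}$ be the connection set of one, with $|S|=m$.

As $S$ is oriented, each $q_i^2\ne1$. This leaves $\nu$ possibilities for $q_i$, where $\nu=44$ for $\Alt(5)$ and $\nu=2$ for $C_3$. As $S$ generates $G$, the linear map $\mathbb F_2^m\to E$ sending the $i$th unit vector to $e_i$ is onto. So its kernel $D$ has dimension $m-d$. Let $\lambda_i$ be the restriction to $D$ of the $i$th coordinate function.

Suppose that $(q_i,\lambda_i)=(q_j,\lambda_j)$ with $i\ne j$. Exchanging coordinates $i$ and $j$ fixes $D$ pointwise. It therefore induces an automorphism $\alpha$ of $E$ that exchanges $e_i$ and $e_j$ and fixes $e_l$ for $l\ne i,j$. Then $\mathrm{id}_Q\times\alpha$ is a non-trivial automorphism of $\Cay(G,S)$ fixing $1$, a contradiction. Hence $d\le m\le\nu2^{m-d}$, and so $m\ge d+\log_2d-\log_2\nu$.
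\end{proof}

\section{Infinite groups}\label{sec:inf}

In an infinite group there is room to encode any subset by extra layers.

\begin{proposition}\label{prop:encode}
Let $G$ be an infinite group that is not generalized dihedral, and let $R\subseteq G$. Then there is an oriented set $S$ such that $R$ is invariant in $\Cay(G,S)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:N}(i), we can choose $a,b\in N$ with $ab\ne ba$ if $G$ is non-abelian, and with $a=b$ otherwise. The set $\{a,b\}$ is oriented and Sidon. By Lemma~\ref{lem:fresh}(ii), it lies in an oriented Sidon set $S_0=\{x_0,x_1,x_2,x_3\}$ of size four. Put $H=\langle S_0\rangle$ and $(c_0,c_1,c_2,c_3)=(1,a,b,ab)$, and let $R_i=(c_iR\cap N)\setminus H$. By Lemma~\ref{lem:N}(iii),
\begin{equation}\label{eq:R}
R=(R\cap H)\cup\bigcup_{i=0}^3c_i^{-1}R_i.
\end{equation}
For $g\in G$, let $\mu(g)$ be the sum of the numbers $2^i$ over those $i$ with $g\in R_i$. If $\mu(g)>0$, then $g\in N\setminus H$, so $P_g=\{x_1,x_2,x_3,g\}$ is oriented.

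We build $S$ from $S_0$ as in Proposition~\ref{prop:fix}, with $n=3$ and $K=8$. The extra layers are $33\mu(g)$ translates of $P_g$, for each $g$ with $\mu(g)>0$. At most $|G|$ layers are required, so we can well-order them in such a way that each has fewer than $|G|$ predecessors. At every stage the set built so far has size less than $|G|$, and Lemma~\ref{lem:fresh}(i) provides the next layer.

The quotients $gx_j^{-1}$ lie outside $H$, and $S_0$ is Sidon, so no $x_ix_0^{-1}$ with $i\in[3]$ lies in $P_gP_g^{-1}$. Also $33>4K$. So Proposition~\ref{prop:fix} applies, and every element of $H$ is fixed. In particular, putting $E=S_0S_0^{-1}\setminus\{1\}$, the sets
\[Y=S\setminus ES\qquad\text{and}\qquad V=S\cap x_1x_2^{-1}S\cap x_1x_3^{-1}S\]
are invariant.

By Proposition~\ref{prop:fix}(1), a pair with quotient in $E$ lies in a single part of $S$. It follows that $Y$ consists of the element $gv$ of each extra layer $P_gv$. Using the Sidon property as well, we see that $V$ consists of $x_1$ and the element $x_1v$ of each extra layer $P_gv$.

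Thus the pairs in $Y\times V$ that are not mixed are the pairs $(gv,x_1v)$, one for each extra layer $P_gv$. By Proposition~\ref{prop:fix}(1) again,
\[33\mu(g)\le r_{Y,V}(gx_1^{-1})\le33\mu(g)+8\qquad\text{for all }g\in G.\]
Since $x_1$ is fixed, Lemma~\ref{lem:inv} shows that every level set of $\mu$ is invariant. Each $R_i$ is a union of such level sets, and each $c_i$ is fixed. So $R$ is invariant by~\eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Let $G$ be infinite and not generalized dihedral. By Babai's theorem~\cite{B78}, there is $R\subseteq G$ such that $\Cay(G,R)$ is a DRR. Take $S$ as in Proposition~\ref{prop:encode}. By Lemma~\ref{lem:inv}(i),
\[\Aut(\Cay(G,S))\le\Aut(\Cay(G,R))=G,\]
so $\Cay(G,S)$ is an ORR. The second assertion now follows from~\cite[Theorem~1.2]{MS18} and Babai's observation on generalized dihedral groups.
\end{proof}

\end{document}
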